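\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\SB}{\mathcal B}
\newcommand{\SG}{\mathcal G}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Partitions into congruent sets]{Partitions of cubes and convex polytopes into congruent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of $\R^d$ is called $m$-divisible if it is the union of $m$ pairwise disjoint congruent sets. No closed interval is $m$-divisible for a finite $m\geq 2$, and neither is a typical convex body, while the three-dimensional ball is $m$-divisible for $m\geq 22$.

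We prove that for $d\geq 3$ the closed $d$-dimensional cube is $m$-divisible for every sufficiently large integer $m$. To our knowledge, these are the first convex polytopes shown to have a partition into finitely many congruent sets. We also prove that every convex polytope of positive dimension can be partitioned into countably infinitely many translates of one set, which answers a question of Nathanson.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $X\subset\R^d$ and let $m\geq 2$ be an integer or $\aleph_0$.

\begin{defi}
We say $X$ is \emph{$m$-divisible} if there are a set $A\subset \R^d$ and a family of $m$ isometries $g_i$ such that the sets $g_iA$ are pairwise disjoint and their union is $X$. We say $X$ is \emph{divisible} if it is $m$-divisible for some finite $m\geq 2$.
\end{defi}

The study of this notion goes back to a problem of Steinhaus on intervals, solved by von Neumann \cite{vN}, and to a problem of van der Waerden \cite{vdW} on the disc. Here we take up the case of convex polytopes.

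\begin{remark}
No overlap is allowed, not even on a null set. Thus the subdivision of a cube into smaller cubes does not show that it is divisible: the common faces have to be distributed so that the pieces remain congruent. On the line this cannot be done. Gustin \cite{Gustin} proved that closed intervals and open intervals are not divisible.
\end{remark}

\subsection{Finite partitions of cubes}

Wagon \cite{Wagon} showed that the $d$-dimensional ball is not $m$-divisible for $2\leq m\leq d$. Richter \cite{Richter} showed that most convex bodies, in the sense of Baire category, are not $m$-divisible for any $m\in\{2,3,\dots,\aleph_0\}$. In the other direction, Kiss and Laczkovich \cite{KL} proved that the three-dimensional ball is $m$-divisible for all $m\geq 22$, and Kiss and Somlai \cite{KS} proved that the ball is divisible for $d=4$ and $d\geq 6$. These constructions use free groups of rotations preserving the boundary sphere. A polytope has only finitely many symmetries, and as far as we know it has remained open whether any convex polytope is divisible.

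Let $P=[-1,1]^3$, and let $H$ be the group of the $24$ rotations preserving $P$.

\begin{theorem}\label{thm:main}
There exist $\varepsilon>0$ and an integer $m_0$ such that every $H$-invariant set $X$ with
$$(1-\varepsilon)P\subset X\subset P$$
is $m$-divisible for every integer $m\geq m_0$. The isometries can be taken to preserve orientation.
\end{theorem}

If the sets $g_iA$ partition $X$, then the sets $(g_i\times \mathrm{id})(A\times Y)$ partition $X\times Y$. Hence we obtain

\begin{cor}\label{cor:cube}
Let $d\geq 3$. The closed cube $[0,1]^d$ and the open cube $(0,1)^d$ are $m$-divisible for every integer $m\geq m_0$.
\end{cor}

Theorem \ref{thm:main} applies to some smooth bodies as well.

\begin{cor}
For all sufficiently large $p$, the unit ball of the $\ell_p$-norm on $\R^3$ is divisible.
\end{cor}

\begin{remark}
By Gustin's theorem, Corollary \ref{cor:cube} fails for $d=1$. We do not decide the case of the square. The proof uses the axiom of choice, and we make no claim that the pieces are measurable.
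\end{remark}

We follow the general plan of \cite{KL}: one chooses the isometries generically, so that an associated graph has few cycles, and then selects the points of $A$ one after another, with several candidates available at each step. The treatment of the boundary is different. Close to $\partial P$ we cover a whole $H$-orbit at a time, and the rotation axes of $H$ are covered by three segments attached to the piece. The rest of $X$ is a union of small balls, which is covered point by point. The piece has to be shaped so that, whenever one of its parts is at the boundary, all the other parts lie well inside the cube.

\subsection{Countable partitions of convex polytopes}

Von Neumann \cite{vN} proved that every bounded interval can be partitioned into countably infinitely many translates of one set. Nathanson \cite{Nath} extended this to parallelepipeds, and asked whether other figures, for example triangles, are $\aleph_0$-divisible. Applying von Neumann's method to all faces at once, we prove

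\begin{theorem}\label{thm:count}
Every convex polytope of positive dimension is the union of countably infinitely many pairwise disjoint translates of one set.
\end{theorem}

Throughout, $G$ is the group of orientation-preserving isometries of $\R^3$, whose elements we call \emph{motions}. We write $e_1,e_2,e_3$ for the standard basis, $P^\circ$ for the interior of $P$, and
$$K=[0,1]^3,\qquad B^*(c,r)=\{x\in\R^3:~0<|x-c|<r\}.$$

Section 2 deals with generic free products of rotation groups. In Section 3 we choose the motions and a set which will contain the piece $A$. The associated graph is studied in Section 4, and Theorem \ref{thm:main} is proved in Section 5. Section 6, which is independent of the others, contains the proof of Theorem \ref{thm:count}. An elementary geometric lemma is verified in Appendix A.

\section{\textbf{Preliminaries on free products of rotation groups}}

Let $R_0,\dots,R_3$ be countable subgroups of $SO(3)$, let $F$ be the free group on $x_0,\dots,x_J$, and form the abstract free product
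$$\Gamma=H*R_0*R_1*R_2*R_3*F.$$
We call $H,R_0,\dots,R_3$ (but not $F$) the \emph{factors}. An element of $\Gamma$ is \emph{elliptic} if it is conjugate to an element of a factor. Each tuple $\bg=(\psi_0,\dots,\psi_3,\gamma_0,\dots,\gamma_J)\in G^{J+5}$ defines a homomorphism $\pi_\bg:\Gamma\to G$ by
$$h\mapsto h\quad(h\in H),\qquad \rho\mapsto\psi_t\rho\psi_t^{-1}\quad(\rho\in R_t),\qquad x_j\mapsto\gamma_j.$$

Dekker \cite{Dekker} and Mycielski and \'Swierczkowski \cite{MS} found free groups of motions acting on $\R^3$ without fixed points. We need a version for $\Gamma$. It is obtained by differentiating a trace, as Goldman and Margulis \cite{GM} do in the Lorentzian setting.

\begin{lemma}\label{lem:trace}
If $w\in\Gamma$ is not elliptic, then the function $f_w(\bg)=\tr\pi_\bg(w)$ is not constant on $SO(3)^{J+5}$.
\end{lemma}

\begin{proof}
After conjugation, $w=a_1\cdots a_n$ is cyclically reduced. This means that each letter $a_i$ is a non-trivial element of a factor or one of the $x_j^{\pm1}$, that cyclically consecutive letters are neither in the same factor nor mutually inverse, and that $n=1$ only if $a_1=x_j^{\pm1}$.

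Regard $SO(3)$ as $PSU(2)\subset PSL_2(\C)$, acting on the Riemann sphere $\hat\C$, and for the moment allow $\psi_t,\gamma_j\in PSL_2(\C)$. Take an open disc $D$ with $aD\cap D=\emptyset$ for each of the finitely many rotations $a$ occurring as letters of $w$. Put $Y_H=\hat\C\setminus D$, and take pairwise disjoint closed discs $Y_0,\dots,Y_3,Y_0^\pm,\dots,Y_J^\pm$ in $D$. Choose $\psi_t$ mapping $Y_H$ onto $Y_t$, and $\gamma_j$ mapping $\hat\C\setminus Y_j^-$ onto the interior of $Y_j^+$.

Set $D^\pm(a)=Y_H$ for a letter $a\in H$, $D^\pm(a)=Y_t$ for a letter $a\in R_t$, $D^\pm(x_j)=Y_j^\pm$ and $D^\pm(x_j^{-1})=Y_j^\mp$. Then every letter $a$ maps $\hat\C\setminus D^-(a)$ into $D^+(a)$, and $D^+(a_{i+1})\cap D^-(a_i)=\emptyset$, with indices modulo $n$. So $w$ maps the open disc $\hat\C\setminus D^-(a_n)$ into its compact subset $D^+(a_1)$. Hence $w$ is loxodromic, and its lift $\tilde w\in SL_2(\C)$ satisfies $(\tr\tilde w)^2\notin[0,4]$.

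Now $(\tr\tilde w)^2$ is a polynomial function on $SL_2(\C)^{J+5}$. On the Zariski dense subset $SU(2)^{J+5}$ it takes values in $[0,4]$ and equals $f_w+1$. If $f_w$ were constant, then $(\tr \tilde w)^2$ would be a constant in $[0,4]$ everywhere, which it is not.
\end{proof}

\begin{defi}
We call $\bg\in G^{J+5}$ \emph{generic} if $\pi_\bg(w)$ has no fixed point in $\R^3$ whenever $w$ is not elliptic.
\end{defi}

\begin{theorem}\label{thm:generic}
The generic tuples are dense in $G^{J+5}$.
\end{theorem}

\begin{proof}
For $b\in\R^3$ let $\hat b$ be the skew matrix of $y\mapsto b\times y$. We have $M\hat bM^{-1}=\widehat{Mb}$ for $M\in SO(3)$. Therefore, sending the motion $g(x)=Mx+b$ to $(I+s\hat b)M$ defines a homomorphism from $G$ to the invertible matrices over $\R[s]/(s^2)$. The coefficient of $s$ in the trace,
$$\tau(g)=\tr(\hat bM),$$
is thus invariant under conjugation in $G$. In particular, $\tau(g)=0$ if $g$ has a fixed point.

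Let $w$ be non-elliptic, and let the entries of $\bg$ be $x\mapsto M_ix+b_i$, $1\leq i\leq J+5$. By the homomorphism property,
$$\tau(\pi_\bg(w))=\frac{d}{ds}\Big|_{s=0}f_w\big(e^{s\hat b_1}M_1,\dots,e^{s\hat b_{J+5}}M_{J+5}\big).$$
The right side runs through all directional derivatives of $f_w$. By Lemma \ref{lem:trace}, $\bg\mapsto\tau(\pi_\bg(w))$ is a non-zero real-analytic function on the connected manifold $G^{J+5}$, so its zero set is nowhere dense. As $\Gamma$ is countable, Baire's theorem finishes the proof.
\end{proof}

For generic $\bg$ the map $\pi_\bg$ is injective, and we identify $\Gamma$ with its image. Then $R_t$ is a group of rotations fixing the point $c_t=\psi_t(0)$. Denote by $\Gamma_x$ the stabilizer of $x\in\R^3$.

\begin{lemma}\label{lem:stab}
Let $\bg$ be generic, and let $\Lambda,\Lambda'$ be factors. Suppose that $x$ is fixed by a non-trivial element of $\Lambda$. Then

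$(i)$ $\Gamma_x\subset\Lambda$;

$(ii)$ if $u\in\Gamma$ and $ux$ is fixed by a non-trivial element of $\Lambda'$, then $\Lambda'=\Lambda$ and $u\in\Lambda$.
\end{lemma}

\begin{proof}
We use the Bass--Serre tree of $\Gamma$, see \cite[Chapter I]{Serre}. Its edge stabilizers are trivial, each factor is the stabilizer of its own vertex, and the elliptic elements are those fixing a vertex. A non-trivial elliptic element fixes exactly one vertex, and the product of two such elements with different fixed vertices is not elliptic.

All elements of $\Gamma_x$ are elliptic, so they all fix the vertex of $\Lambda$. This proves (i). In (ii), the group $\Gamma_{ux}=u\Gamma_xu^{-1}$ is non-trivial, so $u$ carries the vertex of $\Lambda$ to that of $\Lambda'$. Vertices of different factors are in different orbits, and the assertion follows.
\end{proof}

\section{\textbf{Placing a set in the cube}}\label{sec:place}

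\subsection{Exposed points}

For $0\leq k\leq3$ let
$$Q_k=(-\tfrac43,0)^k\times(-\tfrac23,\tfrac23)^{3-k},\qquad Z_k=[\tfrac13,1]^k\times[-\tfrac13,\tfrac13]^{3-k}.$$
Since $H$ consists of the signed permutation matrices of determinant $1$, we have
\begin{equation}\label{eq:ZQ}
P=HZ_0\cup HZ_1\cup HZ_2\cup HZ_3,\qquad Z_k+Q_k\subset P^\circ.
\end{equation}

\begin{defi}
Let $S$ be the union of $K$ and a finite set, and let $1\leq k\leq3$. A point $p\in S\setminus K$ is \emph{$k$-exposed} in $S$ if there is $\sigma_p\in SO(3)$ such that $\sigma_p(x-p)\in Q_k$ for all $x\in S\setminus\{p\}$.
\end{defi}

Put $b_0=(\frac12,\frac12,\frac12)$. The proof of the next lemma is deferred to Appendix A.

\begin{lemma}\label{lem:six}
There are six distinct points $s_1,s_2,s_3,b_1,b_2,b_3\in P^\circ\setminus K$ such that, with $S=K\cup\{s_1,s_2,s_3,b_1,b_2,b_3\}$, the points $s_k$ and $b_k$ are $k$-exposed in $S$ for $k=1,2,3$, and $S-b_0\subset Q_0$.
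\end{lemma}

We call $s_1,s_2,s_3,b_0,b_1,b_2,b_3$ the \emph{marked points}. Put $S_p=S\setminus\{p\}$ for marked $p\neq b_0$, and put $S_{b_0}=S$, $\sigma_{b_0}=I$. If $p$ is a marked point with subscript $k$ and $z\in Z_k$, define the motion
$$g_{p,z}(x)=z+\sigma_p(x-p).$$
It sends $p$ to $z$, and by \eqref{eq:ZQ} it sends the compact set $S_p$ into $P^\circ$. By compactness we can fix $r>0$ such that the marked points are more than $10r$ apart and lie in $(1-10r)P$, and
\begin{equation}\label{eq:deep}
g_{p,z}(S_p)\subset(1-10r)P\quad\text{for all such } p \text{ and } z.
\end{equation}

Set $P'=(1-2r)P$. The punctured balls of radius $r$ with centers in $P'$ cover $P'$. Using compactness and \eqref{eq:ZQ}, we find $t_j\in\{0,1,2,3\}$ and $z_j\in P'\cap Z_{t_j}$, for $4\leq j\leq J$, such that
\begin{equation}\label{eq:cover}
P'\subset\bigcup_{j=4}^J\bigcup_{h\in H}hB^*(z_j,r).
\end{equation}
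By compactness again, \eqref{eq:cover} remains true after a small perturbation of the $z_j$. We shall prove Theorem \ref{thm:main} with
$$\varepsilon=r/2,\qquad m_0=50+96(J-3).$$
From now on we fix $m\geq m_0$ and a set $X$ as in that theorem.

\subsection{The motions}

Let $u_1=(1,0,0)$, $u_2=(1,1,0)$, $u_3=(1,1,1)$, so that $u_k\in Z_k$. Define the \emph{model motions}
$$\bar\gamma_0=\mathrm{id},\qquad\bar\gamma_k=g_{s_k,u_k}\quad(1\leq k\leq3),\qquad\bar\gamma_j=g_{b_{t_j},z_j}\quad(4\leq j\leq J).$$

Take a set $\SB$ of $m-50$ symbols, called \emph{ball labels}, and a map
$$\SB\to\{4,\dots,J\}\times H,\qquad \ell\mapsto(j_\ell,h_\ell),$$
which takes every value at least four times. By a \emph{label} we mean an element of $\{0,1,2,3\}\cup\SB$.

Almost every finite tuple in $SO(3)$ freely generates a free group \cite{Epstein}. So we may choose rotations $\rho_\ell$, $\ell\in\SB$, which are free generators and are as close to the identity as we wish. Let $R_t$ be generated by the $\rho_\ell$ with $t_{j_\ell}=t$. By Theorem \ref{thm:generic}, we may then choose a generic $\bg$ with $\gamma_j$ as close as we wish to $\bar\gamma_j$, and $\psi_t$ as close as we wish to the translation by $b_t$. We identify $\Gamma$ with its image, so that from now on $\rho_\ell\in R_t$ is a rotation fixing $c_t=\psi_t(0)$. Put
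$$\beta_k=\gamma_k\quad(0\leq k\leq3),\qquad\beta_\ell=\gamma_{j_\ell}\rho_\ell\quad(\ell\in\SB),$$
$$U=\bigcup_{j=4}^J\bigcup_{h\in H}hB^*(\gamma_jc_{t_j},r).$$
The model of $\beta_k$ is $\bar\gamma_k$, and the model of $\beta_\ell$, $\ell\in\SB$, is $\bar\gamma_{j_\ell}$. We make the above choices so close that

\smallskip
(a) on $2P$, each $\beta_\ell$ differs from its model by less than $r/2$, and so do their inverses;

(b) $|c_t-b_t|<r$, $|\gamma_jc_{t_j}-z_j|<r/2$, and $P'\subset U$.
\smallskip

\noindent Then $U$ is $H$-invariant and $P'\subset U\subset(1-\varepsilon)P\subset X$.

Let $H_0=H$. For $1\leq k\leq3$, let $H_k\subset H$ contain exactly one element of each left coset of the stabilizer of $u_k$. For $\ell\in\SB$, let $H_\ell=\{h_\ell\}$. The motions of our partition will be
\begin{equation}\label{eq:motions}
h\beta_\ell,\qquad\ell\text{ a label},\quad h\in H_\ell.
\end{equation}
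The number of pairs $(\ell,h)$ is $24+6+12+8+(m-50)=m$.

\subsection{A set containing the piece}

Let $I_0=K$, and for $1\leq k\leq 3$ let $I_k$ be the segment from $0$ to $u_k$. Define
$$L_k=\gamma_k^{-1}\big((X\cap I_k)\setminus U\big),\qquad B_t=B^*(c_t,r),\qquad L=\bigcup_{k=0}^3L_k\cup\bigcup_{t=0}^3B_t.$$

\begin{lemma}\label{lem:L}
$(i)$ $\gamma_k(L\setminus L_k)\subset U$ for $0\leq k\leq3$.

$(ii)$ $\beta_\ell L\subset U$ for every $\ell\in\SB$.

$(iii)$ None of $c_0,\dots,c_3$ belongs to $L$.

\noindent Consequently, every motion in \eqref{eq:motions} maps $L$ into $X$.
\end{lemma}

\begin{proof}
For $k\geq1$, the set $I_k\setminus U$ lies within $2\sqrt3\,r$ of $u_k$, since $P'\subset U$. By (a) and (b), the eight sets
$$L_0,\qquad L_k\ \ (1\leq k\leq3),\qquad B_t\cup\{c_t\}\ \ (0\leq t\leq3)$$
lie within $4r$ of $K$, of $s_k$ and of $b_t$, respectively. Note also that a point within $5r$ of $(1-10r)P$ belongs to $P'$, and hence to $U$.

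For $1\leq k\leq3$, the seven sets other than $L_k$ lie within $4r$ of $S_{s_k}$. By \eqref{eq:deep} and (a), $\gamma_k$ maps them into $U$. The seven sets other than $L_0$ lie within $4r$ of marked points, so $\gamma_0$ maps them into $U$. This proves (i). It also shows that $\gamma_kc_t\in U$, that is, $c_t\notin L_k$. The point $c_t$ is not in any $B_{t'}$ either, and (iii) follows.

Let $\ell\in\SB$, $j=j_\ell$ and $t=t_j$. Since $\rho_\ell$ fixes $c_t$,
\begin{equation}\label{eq:ball}
\beta_\ell B_t=B^*(\gamma_jc_t,r)\subset U.
\end{equation}
The set $L\setminus B_t$ lies within $4r$ of $S_{b_t}$, so $\beta_\ell$ maps it into $U$ by \eqref{eq:deep} and (a). This proves (ii).
\end{proof}

\section{\textbf{Cycles of the incidence graph}}

We define a bipartite graph $\SG$, in which multiple edges are allowed. Its \emph{point nodes} are the elements of $L$, and its \emph{orbit nodes} are the $H$-orbits contained in $X$. For each $x\in L$ and each label $\ell$ there is one edge $e=(x,\ell)$, joining $x$ to the orbit $H\beta_\ell x$. Two parallel edges are regarded as a cycle. We call an orbit \emph{singular} if its points have non-trivial stabilizers in $H$.

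Choose a point $y_\omega$ in each orbit $\omega$. For each edge $e=(x,\ell)$ at $\omega$, choose $h(e)\in H$ with $h(e)\beta_\ell x=y_\omega$, and put $\phi(e)=h(e)\beta_\ell$. Consider a walk from a point node $x$ to a point node $x'$. Its edges are $e_1,e_1',\dots,e_n,e_n'$, where $e_i$ and $e_i'$ meet at an orbit node. We associate to it the element
$$W=w_n\cdots w_1\in\Gamma,\qquad w_i=\phi(e_i')^{-1}\phi(e_i).$$
Then $Wx=x'$. In particular, the point nodes of a component of $\SG$, together with the points of its orbit nodes, lie in a single $\Gamma$-orbit.

\begin{lemma}\label{lem:word}
If $n\geq1$ and consecutive edges of the walk are distinct, then $W\neq1$. If the walk is a cycle, then moreover $W\in R_t$ for some $t$.
\end{lemma}

\begin{proof}
Write $\Gamma=H*\Phi$, where $\Phi$ is the free group on all the $\gamma_j$ and $\rho_\ell$. In this proof, a letter is a non-trivial element of $H$, or one of these generators, or the inverse of one. Let $a_\ell$ be the last letter of $\beta_\ell$; thus $a_k=\gamma_k$ for $0\leq k\leq3$, and $a_\ell=\rho_\ell$ for $\ell\in\SB$. Different labels give different generators $a_\ell$.

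Let $\ell$ and $\ell'$ be the labels of $e_i$ and $e_i'$. Then $w_i=\beta_{\ell'}^{-1}h\beta_\ell$, where $h=h(e_i')^{-1}h(e_i)$. If $h=1$, then $\ell\neq\ell'$, for otherwise $e_i=e_i'$. So a cancellation occurs in $w_i$ only if $h=1$ and $\ell,\ell'$ are distinct ball labels with $j_\ell=j_{\ell'}$, and then $w_i=\rho_{\ell'}^{-1}\rho_\ell$. In every case, the reduced form of $w_i$ begins with $a_{\ell'}^{-1}$ and ends with $a_\ell$.

The edges $e_i'$ and $e_{i+1}$ are distinct edges at one point node, so their labels differ. Hence nothing cancels between $w_{i+1}$ and $w_i$, and $W\neq1$.

For a cycle, the same applies to $e_n'$ and $e_1$, so the word $W$ is cyclically reduced. It contains a letter of $\Phi$. It is also elliptic, because it fixes $x$ and $\bg$ is generic. This is possible only if all its letters belong to one $R_t$.
\end{proof}

\begin{theorem}\label{thm:graph}
A component of $\SG$ contains at most one singular orbit node and at most one cycle, and it does not contain both.
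\end{theorem}

\begin{proof}
Let $\omega,\omega'$ be singular orbit nodes of one component. Then $y_{\omega'}=uy_\omega$ for some $u\in\Gamma$. By Lemma \ref{lem:stab}(ii), $u\in H$, so $\omega=\omega'$.

Suppose that the component contains a cycle, and let $x$ be a point node on it. By Lemma \ref{lem:word}, $x$ is fixed by a non-trivial element of some $R_t$. By Lemma \ref{lem:stab}(ii), no point of $\Gamma x$ is fixed by a non-trivial element of $H$. So the component has no singular orbit node.

Furthermore, $\Gamma_x\subset R_t$ by Lemma \ref{lem:stab}(i), and $x\neq c_t$ by Lemma \ref{lem:L}(iii). Thus $\Gamma_x$ consists of rotations about the line through $c_t$ and $x$, and is abelian. Assigning $W^{-1}$ to a closed walk at $x$ defines a homomorphism from the fundamental group of the component to $\Gamma_x$, which is injective by Lemma \ref{lem:word}. The fundamental group of a graph is free, so here it is cyclic. Therefore the component has only one cycle.
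\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:main}}}

For an edge $e=(x,\ell)$ at the orbit node $\omega$, put
$$C(e)=H_\ell\beta_\ell x\subset\omega.$$
We say $e$ is \emph{simple} if the map $h\mapsto h\beta_\ell x$ is injective on $H_\ell$. Edges with ball labels are simple, and so are all edges at non-singular orbits. Since $U$ is $H$-invariant, each orbit node lies either in $U$ or in $X\setminus U$.

\begin{lemma}\label{lem:options}
$(i)$ For every $y\in U$ there are at least four simple edges $e$ with $C(e)=\{y\}$.

$(ii)$ If $\omega\subset X\setminus U$ is non-singular, then $C(e)=\omega$ for every edge $e$ at $\omega$, and $\omega$ is adjacent to at least three point nodes.

$(iii)$ If $\omega\subset X\setminus U$ is singular, then there is a simple edge $e$ with $C(e)=\omega$.
\end{lemma}

\begin{proof}
(i) Let $y\in hB^*(\gamma_jc_{t_j},r)$. At least four ball labels satisfy $(j_\ell,h_\ell)=(j,h)$. For each of them, $x=\beta_\ell^{-1}h^{-1}y$ lies in $B_{t_j}$ by \eqref{eq:ball}, and the edge $(x,\ell)$ is as required.

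(ii) By Lemma \ref{lem:L}, an edge with a ball label ends at an orbit in $U$, and an edge with label $k\in\{1,2,3\}$ ends at an orbit in $U$ or at an orbit meeting $I_k$. Orbits meeting $I_k$ are singular. So every edge at $\omega$ has label $0$, and $C(e)=\omega$. The orbit $\omega$ meets $K$, which is invariant under cyclic permutations of the coordinates. Hence $\omega$ has at least three points $y$ in $K$, and each $\gamma_0^{-1}y\in L_0$ is adjacent to $\omega$.

(iii) The rotation axes of $H$ pass through the centers of faces, the midpoints of edges or the vertices of $P$. As $0\in U$, the orbit $\omega$ contains a point $y\neq0$ of some $I_k$, $1\leq k\leq3$. The stabilizer of $y$ in $H$ is that of $u_k$. So the edge $(\gamma_k^{-1}y,k)$ is as required.
\end{proof}

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}.}
In each component of $\SG$ containing a cycle, delete one point node of that cycle, together with its edges. By Theorem \ref{thm:graph}, what remains is a forest, and a deleted node was joined to any given orbit node by at most two edges. Only one node is deleted in a component, and none in a component with a singular orbit node. So in the forest, Lemma \ref{lem:options} holds with `two' in place of `four' in (i) and in place of `three' in (ii), and (iii) holds unchanged.

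Root each tree of the forest at an orbit node, taking the singular one if there is one. Then every singular orbit node is a root, and every point node of the forest has a unique parent. We go through the orbit nodes in order of their distance from the root, and at each of them we \emph{accept} some of its children and reject the others.

When we reach $\omega$, its parent, if it has one, has already been accepted or rejected. If the parent exists and was accepted, let $E=C(e_0)$, where $e_0$ is the edge joining it to $\omega$. Otherwise let $E=\emptyset$.

\textit{Case 1. $\omega\subset U$.} For each $y\in\omega\setminus E$ there are at least two simple edges with $C(e)=\{y\}$, and at least one of them leads to a child. Choose one such edge, and accept that child.

\textit{Case 2. $\omega\subset X\setminus U$ is non-singular.} Here $E=\omega$ or $E=\emptyset$. If $E=\omega$, accept no child. If $E=\emptyset$, choose an edge leading to a child, and accept that child. This is possible since $\omega$ has at least two neighbors.

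\textit{Case 3. $\omega\subset X\setminus U$ is singular.} Then $\omega$ is a root. Choose the edge given by Lemma \ref{lem:options}(iii), and accept the child to which it leads.

Let $A\subset L$ be the set of accepted point nodes. Fix an orbit $\omega\subset X$. A forest has no multiple edges, so the edges joining $\omega$ to $A$ are exactly the edges chosen at $\omega$, together with $e_0$ if the parent was accepted. By construction, their sets $C(e)$ form a partition of $\omega$. The chosen edges are simple. So is $e_0$, because an orbit node which has a parent is non-singular.

It follows that every $y\in X$ equals $h\beta_\ell x$ for exactly one triple $(x,\ell,h)$ with $x\in A$, $\ell$ a label and $h\in H_\ell$. All these points $h\beta_\ell x$ lie in $X$ by Lemma \ref{lem:L}. Therefore the images of $A$ under the $m$ motions \eqref{eq:motions} partition $X$. \qed

\section{\textbf{Countable partitions of convex polytopes}}

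Let $Y\subset\R^d$ be a convex polytope of positive dimension. Fix a rational $\lambda\in(0,1)$ so small that the sets $(1-\lambda)v+\lambda Y$, where $v$ runs over the vertices of $Y$, are pairwise disjoint. Let $V_0$ be the $\Q$-span of the vertices.

For each face $F$ of positive dimension, including $Y$ itself, choose a countable dense subset $T_F$ of the relative interior of $\lambda F$. We do this so that all the chosen points together are linearly independent over $\Q$ modulo $V_0$. This is possible by choosing the points one at a time, since each time only countably many points are forbidden. Put
$$T=\{\lambda v:~v\text{ a vertex of }Y\}\cup\bigcup_FT_F\subset\lambda Y.$$
The following lemma extends the key step of von Neumann's proof; compare the core lemma of \cite{Nath}.

\begin{lemma}\label{lem:next}
Let $a_1,\dots,a_n\in\R^d$, and let $y\in Y$ be neither a vertex nor a point of any $a_i+T$. Then there is $a\in\R^d$ such that $y\in a+T\subset Y$ and $a+T$ is disjoint from every $a_i+T$.
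\end{lemma}

\begin{proof}
Let $F$ be the face containing $y$ in its relative interior. For the infinitely many $t\in T_F$ close to $\lambda y$, the point $a=y-t$ lies in $(1-\lambda)F$, so that
$$y\in a+T\subset(1-\lambda)Y+\lambda Y=Y.$$
Suppose that $a+T$ meets $a_i+T$. Then $y-a_i=t-t'+t''$ for some $t',t''\in T$. Since $y\notin a_i+T$, we have $t'\neq t$. Hence $t$ has a non-zero coefficient in the unique expansion of $y-a_i$, modulo $V_0$, in terms of the chosen points. For each $i$, this excludes only finitely many $t$.
\end{proof}

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:count}.}
Let $V$ be the $\Q$-span of $T$. It is countable and contains the vertices, and every translate of $T$ lies in a single coset of $V$. We partition $Y\cap(z+V)$ into translates of $T$, separately for each coset $z+V$.

For the coset $V$, we begin with the translates $(1-\lambda)v+T$. They lie in $Y\cap V$, are pairwise disjoint and cover the vertices. For the other cosets we begin with no translates. Now enumerate $Y\cap(z+V)$, and use Lemma \ref{lem:next} repeatedly to cover the first point not yet covered. This gives the desired partition.

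Taking all cosets together, we obtain a set $A$ such that every point of $Y$ is uniquely of the form $a+t$ with $a\in A$ and $t\in T$, and $A+T=Y$. So the sets $A+t$, $t\in T$, partition $Y$. \qed

\appendix
\section{\textbf{Proof of Lemma \ref{lem:six}}}

Each $Q_k$ is invariant under some reflection. So in the definition of a $k$-exposed point we may allow any orthogonal matrix $\sigma_p$. The condition is open in the points and in $\sigma_p$. We use two operations which add a point to $S$ and keep the exposed points already constructed exposed.

\smallskip
\textit{Pushing.} Let $q\in\conv S$ be different from the exposed points, and suppose that an orthogonal matrix $\sigma$ satisfies
\begin{equation}\label{eq:weak}
\sigma(S-q)\subset(-\tfrac43,0]^k\times(-\tfrac23,\tfrac23)^{3-k}.
\end{equation}
For small $s>0$, the point $q^*=q+s\sigma^{-1}(e_1+\cdots+e_k)$ is outside $S$ and is $k$-exposed in $S\cup\{q^*\}$. If $p$ is $i$-exposed in $S$, then $\sigma_p(q-p)\in Q_i$, because $Q_i$ is open and convex and has $0$ in its closure. So $p$ remains $i$-exposed for small $s$.

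\smallskip
\textit{Splitting.} Let $q$ be $k$-exposed, where $k\leq2$. For small $\theta>0$ put $v_\pm=e_3\pm\theta(e_1+e_2)$, and let $\sigma'$ be a rotation close to the identity with $\sigma'v_-=v_+$. For small $s>0$ put $q'=q+s\sigma_q^{-1}v_-$. Then
$$\sigma_q(q'-q)=sv_-\in Q_k,\qquad\sigma'\sigma_q(q-q')=-sv_+\in Q_k.$$
By openness, both $q$ and $q'$ are $k$-exposed in $S\cup\{q'\}$, and the other exposed points remain exposed.

\smallskip
Let $\delta>0$ be small. In what follows, all pushing and splitting is done by distances less than $\delta$. For small $\eta$, let $f_1,f_2,f_3$ be the image of the standard basis under the small rotation about the line $\R(0,1,-1)$ for which
$$f_1=\frac{(1,-\eta,-\eta)}{\sqrt{1+2\eta^2}},\qquad f_2=(\eta,1,0)+O(\eta^2),\qquad f_3=(\eta,0,1)+O(\eta^2).$$

\textit{Step 1. Two $3$-exposed points.} Let
$$p=(-7\delta,-\delta,-\delta),\qquad p'=(1-\delta^2,-3\delta,-3\delta),\qquad S=K\cup\{p,p'\}.$$
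Below, $x\in K$ and $i\in\{2,3\}$. With $\eta=3\delta$ we have
\begin{align*}
(1,-\eta,-\eta)\cdot(x-p)&\geq\delta-6\delta^2,& f_i\cdot(x-p)&\geq\delta+O(\delta^2),\\
f_1\cdot(p'-p)&=1+O(\delta),& f_i\cdot(p'-p)&=\delta+O(\delta^2).
\end{align*}
With $\eta=\delta$ we have
\begin{align*}
-(1,-\eta,-\eta)\cdot(x-p')&\geq5\delta^2,& f_i\cdot(x-p')&\geq2\delta+O(\delta^2),\\
-f_1\cdot(p-p')&=1+O(\delta),& f_i\cdot(p-p')&=\delta+O(\delta^2).
\end{align*}
All these quantities are positive and at most $1+O(\delta)$. So $p$ is $3$-exposed, by the matrix with rows $-f_1,-f_2,-f_3$ for $\eta=3\delta$, and $p'$ is $3$-exposed, by the matrix with rows $f_1,-f_2,-f_3$ for $\eta=\delta$. We set $s_3=p$ and $b_3=p'$.

\textit{Step 2. Two $2$-exposed points.} Let $q=(p+p')/2$, and choose $\eta=2\delta+O(\delta^2)$ so that $f_1$ is parallel to $p'-p$. For $i=2,3$, the function $x\mapsto f_i\cdot(x-q)$ vanishes at $p$ and $p'$, and on $K$ it lies between $\delta+O(\delta^2)$ and $1+O(\delta)$. Moreover, $|f_1\cdot(x-q)|\leq\frac12+O(\delta)$ on $S$. Thus \eqref{eq:weak} holds with $k=2$ for the matrix with rows $-f_2,-f_3,f_1$. Pushing and then splitting, we obtain $s_2$ and $b_2$, within $O(\delta)$ of $(\frac12,0,0)$.

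\textit{Step 3. Two $1$-exposed points.} The convex hull of the present set $S$ contains $K$ and lies within $O(\delta)$ of $K$. Let $q=(\frac12,\frac12,-a)$ be its lowest point on the vertical line through $b_0$, so that $0\leq a=O(\delta)$. Let $n$ be the inner unit normal of a supporting plane at $q$. The inequality $n\cdot(x-q)\geq0$ for $x\in K$ gives $n_3\geq0$ and $|n_1|,|n_2|\leq2an_3$. Hence $n=e_3+O(\delta)$. Complete $n$ to an orthonormal basis by $n'=e_1+O(\delta)$ and $n''=e_2+O(\delta)$. Then \eqref{eq:weak} holds with $k=1$ for the matrix with rows $-n,n',n''$. Pushing and then splitting, we obtain $s_1$ and $b_1$, within $O(\delta)$ of $(\frac12,\frac12,0)$.

\smallskip
All six points lie in $P^\circ\setminus K$ and within $O(\delta)$ of $K$. In particular $S-b_0\subset Q_0$ for small $\delta$. \qed

\end{document}
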